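# Stability of degree-heterogeneous networks of delay-coupled delay oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit stability boundaries for delay-coupled delay oscillators are known when all nodes have the same degree. Here we derive the tongues of instability for arbitrary connected networks that are strongly coupled or sufficiently well connected, with an error bound that is uniform in both delays. The topology enters only through the mean degree, bipartiteness, and one heterogeneity index. At strong coupling the stable regions of networks with equal mean degree are exactly nested in the order of this index, and trees are ranked by their Wiener index. For Erdős–Rényi networks at fixed coupling, we find the sharp threshold above which the mean degree alone determines stability.

---

Delayed coupling can suppress the oscillations of the units in a network, a phenomenon known as amplitude death [1]. In ecological and cellular systems the units often contain delays of their own and differ widely in their number of links. It is therefore important to know which features of an irregular topology matter for stability.

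Höfener, Sethia and Gross [2] computed the tongues of instability of such systems for degree-homogeneous networks. They found numerically that large random networks behave like homogeneous ones of the same mean degree, and that trees lie between the chain and the star. They also suggested that, at a given mean degree, substantial differences may arise only from local symmetries. Later work treated symmetric motifs [3] and argued from numerical evidence that only the mean degree matters at strong coupling [4].

Heterogeneous networks are difficult because their degree and adjacency matrices do not commute. The stabilization criteria of Ref. [5] assume equal degrees. The recent master stability framework of Barioni, Montanari and Motter [6] shows that heterogeneous networks can be more stable, but it is exact only if the two matrices can be triangularized together. Symmetric matrices with this property commute, so for connected undirected networks the degrees must again be equal.

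Here we remove this restriction. We first state a general criterion and apply it to heterogeneous networks, trees and random networks. The proofs of the three theorems follow in the section on analytical theory.

## Networks of delay oscillators

Consider an undirected network of $N\ge2$ nodes with adjacency matrix $A$, degrees $d_i$, mean degree $d$, and $D=\mathrm{diag}(d_i)$. Following Ref. [2], the dynamics are

$$\dot X_i=G(X_i^\tau)-L(X_i)+\sum_jA_{ij}\big(F(X_j^\delta)-F(X_i)\big),\tag{1}$$

where superscripts denote the internal delay $\tau$ and the travel time $\delta$. At a homogeneous steady state $X^*$ we write $b=-G'(X^*)$, $l=L'(X^*)$, $k=F'(X^*)$, and $\kappa=kd$. We assume $k>0$ and $0\le l<b$, so that an isolated node loses stability at large $\tau$. The main example of Ref. [2] is $k=b=1$, $l=0$.

The characteristic roots are the zeros of $\det M(\lambda)$, where

$$M=\frac zk\,I+D-wA,\qquad z=\lambda+l+be^{-\lambda\tau},\qquad w=e^{-\lambda\delta}.\tag{2}$$

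The state is *stable* if all roots have negative real part and *unstable* if one has positive real part [7].

A node of degree $j$ whose neighbors are held fixed has the characteristic equation $z+kj=0$. By Hayes' criterion [8], it is stable for $\tau<\tau_j$ and unstable for $\tau>\tau_j$, where

$$\tau_j=\frac{\arccos[-(l+kj)/b]}{\sqrt{b^2-(l+kj)^2}}\tag{3}$$

if $l+kj<b$, and $\tau_j=\infty$ otherwise. This threshold is nondecreasing in $j$.

## General stability criterion

Let the network be connected, with Laplacian $\Delta=D-A$ and pseudoinverse $\Delta^+$. Its *heterogeneity index* is

$$H=1+\frac{2\,v^T\Delta^+v}{Nd},\qquad v_i=d_i-d.\tag{4}$$

Thus $H\ge1$, with equality exactly when all degrees are equal.

Let $1=\mu_1>\mu_2\ge\dots\ge\mu_N$ be the eigenvalues of $\hat A=D^{-1/2}AD^{-1/2}$. Let $1-\gamma$ be the largest $|\mu_j|$ below one, with $\gamma=1$ if there is none. The small parameter of the theory is

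$$\varepsilon=\frac{1}{\gamma d_{\min}}\sqrt{\frac{bd}{k}}.\tag{5}$$

It tends to zero on any fixed network as $k\to\infty$. It also tends to zero at fixed $k$ if $d\to\infty$ while $1/\gamma$ and $d/d_{\min}$ remain bounded. It involves neither $N$ nor the largest degree.

Define

$$T=\delta+\frac1\kappa,\qquad \omega_n=\frac{2\pi n}{T},\qquad a_n=l+\frac{H\omega_n^2}{2\kappa}.\tag{6}$$

Here $n$ runs over the nonnegative integers, and also over the positive half-integers if the network is bipartite.

For real $\eta$ put $b_\eta=be^\eta$. Let $\mathcal T(\eta)$ be the set of pairs $(\tau,\delta)$ for which some $n$ and some integer $r$ satisfy $a_n<b_\eta$ and

$$\big|\omega_n\tau-(2r+1)\pi\big|<\arccos\frac{a_n}{b_\eta}+\frac{\tau}{\kappa T}\sqrt{b_\eta^2-a_n^2}+\eta.\tag{7}$$

**Theorem 1.** *There are absolute constants $c_0,C>0$ such that the following holds for every connected network with $\varepsilon\le c_0$ and all $\tau,\delta\ge0$. The steady state is unstable in $\mathcal T(-C\varepsilon)$ and stable outside $\mathcal T(C\varepsilon)$.*

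Each pair $(n,r)$ describes one tongue. At fixed $\delta$, Eq. (7) is a pair of linear inequalities in $\tau$, so the edges of the tongues are explicit. The error does not grow with the delays, even when the phase $\omega_n\tau$ is large.

## Stability in heterogeneous networks

The tongues leave narrow stable channels around resonant delays. Their size follows from Eq. (7).

**Corollary.** *Fix $b,l$ and take a sequence of connected networks and couplings with $\varepsilon\to0$.*

*(a) Fix $\delta>0$ and an integer $j\ge1$. Let $P=2T$ for bipartite networks and $P=T$ otherwise. At $\tau=jP+(u+o(1))\sqrt{H/\kappa}$, the state is eventually stable if $|u|<u_*$ and unstable if $|u|>u_*$, where*

$$u_*^2=\min_{\theta:\ l+b\cos\theta<0}\ \frac{\theta^2}{-2(l+b\cos\theta)}.\tag{8}$$

*(b) Fix $\tau>\tau_0$ and set*

$$\delta_-=\frac{\tau/\tau_0-1}{\kappa},\qquad \delta_+=\pi\sqrt{\frac{2H}{\kappa(b-l)}},\tag{9}$$

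*with $\delta_+$ halved for bipartite networks. The state is unstable for $\delta<(1-o(1))\delta_-$, stable for $(1+o(1))\delta_-<\delta<(1-o(1))\delta_+$, and unstable at some $\delta=(1+o(1))\delta_+$.*

*Proof.* Equation (17) below shows that $H/\kappa\to0$.

For (a), put $\xi_n=\omega_n\sqrt{H/\kappa}$, so that $a_n=l+\xi_n^2/2$. Only bounded $\xi_n$ matter. Their spacing tends to zero, as does $\tau/(\kappa T)$, and $\omega_n\tau=\xi_nu+o(1)$ modulo $2\pi$. Equation (7) therefore tends to

$$l+\xi^2/2+b\cos(\xi u)<0 .$$

For $|u|>u_*$ this holds on an interval of $\xi$. For $|u|<u_*$ the left side is strictly positive for every $\xi$.

For (b), the tongue $n=0$ is $\tau/(1+\kappa\delta)>\tau_0+O(\varepsilon)$, which gives $\delta_-$. The first nonzero mode has $a_n=l+(b-l)\delta_+^2/T^2$, so no other tongue occurs below $(1-o(1))\delta_+$. Because $\delta_+\to0$, the phase of this mode passes an odd multiple of $\pi$ within any fixed relative interval above $\delta_+$. ∎

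The onset $\delta_-$ was derived for homogeneous networks in Ref. [4] and observed there numerically for heterogeneous ones. The corollary proves this observation. However, the end of the window and the widths of the resonant channels carry the factor $\sqrt H$, which persists as $k\to\infty$. The mean degree therefore does not determine the strong-coupling limit.

This factor can be arbitrarily large in the absence of any symmetry. For each fixed degree of at least three, almost all large regular graphs are 3-connected, non-bipartite and free of nontrivial automorphisms [9]. Take two such graphs on $N/2$ nodes each, of degrees 3 and 5. Delete one link from each, sparing an odd cycle, and join the four endpoints by two links between the halves.

The result is connected and non-bipartite, with $d=4$. An automorphism would preserve each half and the endpoints of its deleted link, and hence is trivial. If $x$ is the indicator vector of one half, then

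$$v^T\Delta^+v\ge\frac{(v^Tx)^2}{x^T\Delta x}=\frac{N^2}{8}.$$

In the limit $k\to\infty$, the channels are thus at least $\sqrt{1+N/16}$ times as wide as those of an asymmetric non-bipartite 4-regular network. Local symmetries therefore cannot account for all large differences at equal mean degree, contrary to the possibility raised in Ref. [2].

In well-mixed networks, $H$ depends essentially on the degrees alone. Define

$$\sigma=\max_{j\ge2}|\mu_j|,\qquad \chi^2=\frac{v^TD^{-1}v}{Nd}=\frac dN\sum_i\frac1{d_i}-1.\tag{10}$$

For $\sigma<1$, expanding $D^{-1/2}v$ in eigenvectors of $\hat A$ gives

$$\frac{2\chi^2}{1+\sigma}\le H-1\le\frac{2\chi^2}{1-\sigma}.$$

For small $\sigma$, the relevant quantity is thus the ratio of the arithmetic to the harmonic mean degree.

## Stability in trees

Theorem 1 suggests that a larger $H$ enlarges the stable region. At strong coupling this holds without any error term.

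**Theorem 2.** *Let two connected networks have the same mean degree and indices $H_1<H_2$. Suppose that the first is bipartite if the second is. Then, for all sufficiently large $k$, the stable region of the first in the quadrant $\tau,\delta\ge0$ is a proper subset of that of the second.*

In particular, a degree-homogeneous network is less stable than every heterogeneous network with the same mean degree and the same bipartiteness.

For a tree, $v^T\Delta^+v$ is the sum of the squared link currents produced by the sources $v_i$. A link that cuts off $n_e$ nodes carries the current $2n_e-1-n_ed=2n_e/N-1$. The Wiener index, which is the sum of all pairwise distances, equals $W=\sum_en_e(N-n_e)$. Hence

$$H=2-\frac{4W}{N^2(N-1)}.\tag{11}$$

Trees on $N$ nodes are bipartite and share one mean degree. At strong coupling, a smaller Wiener index therefore gives a strictly larger stable region. Since $W$ is uniquely minimized by the star and uniquely maximized by the chain [10], these are the most and the least stable tree. Their indices tend to $2$ and $4/3$ as $N\to\infty$.

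Some condition on $k$ is necessary, because the order of star and chain fails at weak coupling for every $N\ge4$. To see this, let $i\omega_*$ be the critical zero of $z$ at $\tau=\tau_0$. There $z'=1+\tau_0(l+i\omega_*)$, so $\mathrm{Re}(1/z')>0$.

Put $\tau=\tau_0+kt$. As $k\to0$, the roots near $i\omega_*$ have real parts

$$k\big[\mathrm{Re}\,\mu+t\omega_*^2/|z'|^2+o(1)\big],$$

where $\mu$ runs over the eigenvalues of $(e^{-i\omega_*\delta}A-D)/z'$. Apart from their conjugates, all other roots remain in the left half-plane.

Now choose $\delta$ so that $e^{-i\omega_*\delta}/z'$ is imaginary. A unit eigenvector $x$ then gives

$$\mathrm{Re}\,\mu=-x^*Dx\;\mathrm{Re}(1/z')\le-\mathrm{Re}(1/z'),$$

with equality exactly when $x$ is supported on leaves. The star has such an eigenvector, namely the difference of two leaves, and the chain has none. For suitable $t$ and small $k$, the chain is thus stable while the star is unstable.

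## Stability in random networks

We now fix the coupling and consider Erdős–Rényi networks $G(N,p)$. Near the connectivity threshold these contain nodes of bounded degree, so $\varepsilon$ is not small. The criterion can nevertheless be extended to this regime.

**Theorem 3.** *Fix $b,l,k$, a number $\delta_0>0$, an integer $m\ge1$, and a compact interval $J\subset(\tau_{m-1},\tau_m)$. For any $p=p(N)$ there is a sequence $\eta_N\to0$ such that, with probability tending to one, the following holds for all $\tau\in J$ and $\delta\ge\delta_0$.*

*(i) If $d_{\min}<m$, the state is unstable.*

*(ii) If $d_{\min}\ge m$, the state is unstable in $\mathcal T(-\eta_N)$ and stable outside $\mathcal T(\eta_N)$, where Eq. (7) is evaluated with $H=1$ and integer $n$.*

The tongues in (ii) are those of a fully connected network of the same mean degree. The approximation proposed in Ref. [2] is therefore asymptotically correct as soon as $d_{\min}\ge m$. Below this point, the stable channels that it predicts are absent.

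For instance, fix resonant delays $\tau=j\delta\in(\tau_{m-1},\tau_m)$. The argument for part (a) of the corollary applies with $u=0$. With probability tending to one, the state is thus stable if and only if $d_{\min}\ge m$. The classical law for the minimum degree [11] then gives

$$\Pr(\text{stable})\to\exp\!\Big(-\frac{e^{-y}}{(m-1)!}\Big)\quad\text{for}\quad Np=\log N+(m-1)\log\log N+y.\tag{12}$$

For $k=b=1$ and $l=0$, we have $m=1$ whenever $\tau>\pi/2$. At weaker coupling $m$ can be larger, and a single node of degree $m-1$ then destabilizes an otherwise stable connected network.

## Analytical theory

### Reduction to one equation

Let $M_\perp$ be the compression of $M$ to the subspace orthogonal to $\mathbf 1=(1,\dots,1)^T$. The matrix $M$ is symmetric, and

$$M\mathbf 1=\big[z/k+d(1-w)\big]\mathbf 1+(1-w)v .$$

Wherever $M_\perp$ is invertible, the Schur complement therefore turns $\det M=0$ into the exact equation

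$$z+\kappa(1-w)-\kappa(1-w)^2h=0,\qquad h=\frac{v^TM_\perp^{-1}v}{Nd}.\tag{13}$$

In a bipartite network, reversing signs on one color class shows that $\det M$ is even in $w$. For every admissible $n$, now of either sign, we may thus use

$$w=e^{-\psi},\qquad \psi=\lambda\delta-2\pi in .$$

Put $s=\sqrt{b/\kappa}$ and

$$\mathcal Z_n=\{\lambda:\ \mathrm{Re}\,\lambda\ge0,\ |\lambda|\le5\kappa s,\ |\psi|\le3s\}.$$

**Lemma.** *Let $H\ge1$ and $Hs\le\eta$, with $\eta$ below a suitable absolute constant. Suppose that*

*(A) every root with $\mathrm{Re}\,\lambda\ge0$ lies in some $\mathcal Z_n$, and*

*(B) on each $\mathcal Z_n$, the matrix $M_\perp$ is invertible and $|1+2h-H|\le\eta H$.*

*Then the state is unstable if $(\tau,\delta)\in\mathcal T(-C\eta)$ and stable if $(\tau,\delta)\notin\mathcal T(C\eta)$, where $C$ is absolute.*

*Proof.* On $\mathcal Z_n$, condition (B) gives

$$(1-w)-(1-w)^2h=\psi-\tfrac12H\psi^2\,(1+O(\eta)).$$

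Introduce $\nu=\lambda+\kappa\psi=\kappa T(\lambda-i\omega_n)$. Then $|\nu|\le8\kappa s$, and $|\omega_n|\le13\kappa s$ because $\kappa T\ge1$. Moreover,

$$\kappa\psi=-i\omega_n+\Big(1-\frac1{\kappa T}\Big)\nu,\qquad\text{so}\qquad(\kappa\psi)^2=-\omega_n^2+O(\kappa s|\nu|).$$

Using $Hs\le\eta$, we obtain

$$\lambda+l+\kappa(1-w)-\kappa(1-w)^2h=\nu+a_n+O(\eta)\,(|\nu|+a_n).$$

Since $\mathrm{Re}\,\nu\ge0$ and $a_n\ge0$, we have $|\nu|+a_n\le\sqrt2\,|\nu+a_n|$. The right side can thus be written as $(\nu+a_n)e^{-\phi}$, where $|\phi|\le C_1\eta$ and $\phi$ is continuous for $\nu\ne-a_n$. The point $\nu=-a_n$ is not a root.

With $\rho=\tau/(\kappa T)$, Eq. (13) now states that, for some integer $r$,

$$\Lambda(\nu):=\rho\nu+\log(\nu+a_n)=\log b+i\big[(2r+1)\pi-\omega_n\tau\big]+\phi.\tag{14}$$

For $\phi=0$ this is the well-studied scalar delay equation with a complex coefficient [12]. To control $\phi$ we need the range of $\Lambda$. Put

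$$\Theta(R)=\rho\sqrt{R^2-a_n^2}+\arccos(a_n/R),$$

which is nondecreasing in $R$. If $\mathrm{Re}\,\nu\ge0$ and $\Lambda(\nu)=\log R+i\theta$, then

$$R\ge|\nu+a_n|\ge a_n,\qquad|\theta|\le\Theta(|\nu+a_n|)\le\Theta(R).\tag{15}$$

Conversely, for $R>a_n$ the level curve $\mathrm{Re}\,\Lambda=\log R$ joins the points $\pm i\sqrt{R^2-a_n^2}$ through the open right half-plane. Along it, $\mathrm{Im}\,\Lambda$ takes every value between $-\Theta(R)$ and $\Theta(R)$. Also, $\Lambda$ is injective on this convex half-plane because $\mathrm{Re}\,\Lambda'>0$. Hence $\Lambda$ has a continuous inverse on

$$\Omega=\{\log R+i\theta:\ R>a_n,\ |\theta|<\Theta(R)\},$$

with values in the open right half-plane.

Take $C=2C_1$. If there is a root with $\mathrm{Re}\,\lambda\ge0$, complex conjugation lets us assume $n\ge0$. Then (A) and Eqs. (14) and (15) place $(\tau,\delta)$ in $\mathcal T(C\eta)$. This proves the stability claim.

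If instead $(\tau,\delta)\in\mathcal T(-C\eta)$, put $\xi_0=\log b+i[(2r+1)\pi-\omega_n\tau]$. The closed disc of radius $C_1\eta$ about $\xi_0$ lies in $\Omega$. On its preimage, Eq. (15) gives $|\nu|\le2b=2\kappa s^2$, while $a_n<b$ gives $|\omega_n|\le\sqrt2\,\kappa s$. The corresponding values of $\lambda$ thus lie in $\mathcal Z_n$.

The map $\xi\mapsto\xi_0+\phi(\Lambda^{-1}(\xi))$ is therefore defined and continuous, and it sends the disc into itself. By Brouwer's theorem it has a fixed point, which is a root with $\mathrm{Re}\,\lambda>0$. ∎

### Proof of Theorem 1

Put $\vartheta=d/(\gamma d_{\min})\ge1$, so that $\varepsilon=\vartheta s$. We first show that, for $x\perp\mathbf 1$,

$$d\,\|x\|^2\le\vartheta\,x^*\Delta x,\qquad x^*Dx\le2\vartheta\,x^*\Delta x.\tag{16}$$

Write $x=x'-t\mathbf 1$ with $\mathbf 1^TDx'=0$. Then

$$x^*\Delta x\ge\gamma\,x'^*Dx',\qquad\|x\|^2+N|t|^2=\|x'\|^2\le\frac{x'^*Dx'}{d_{\min}},\qquad x^*Dx=x'^*Dx'+Nd|t|^2 .$$

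These relations imply Eq. (16). For such $x$ we also have $|v^Tx|^2=|\mathbf 1^TDx|^2\le Nd\,x^*Dx$. Hence $v^T\Delta^+v\le2\vartheta Nd$, and

$$H\le5\vartheta,\qquad Hs\le5\varepsilon.\tag{17}$$

*Condition (A).* Let $M(\lambda)x=0$ with $\|x\|=1$ and $\mathrm{Re}\,\lambda\ge0$. Put $\alpha=x^*Dx$ and $c=x^*Ax$, both of which are real. Then $z/k+\alpha-wc=0$. Since $\mathrm{Re}\,z\ge-b$,

$$\alpha-c\,\mathrm{Re}\,w\le b/k=ds^2<\gamma d_{\min}.\tag{18}$$

As $\alpha\ge d_{\min}$, the numbers $c$ and $\mathrm{Re}\,w$ are nonzero and have the same sign. If both are negative, then $\alpha+c<\gamma d_{\min}$. This is impossible in a non-bipartite network, where $\alpha+c\ge\gamma\alpha$. In a bipartite network we can reverse the signs of both $c$ and $w$. We may therefore assume $c>0$, and Eq. (18) becomes

$$x^*\Delta x+c\,\mathrm{Re}(1-w)\le ds^2 .$$

By Eq. (16), the component $x_\perp$ orthogonal to $\mathbf 1$ satisfies $\|x_\perp\|^2\le\varepsilon^2$ and $x_\perp^*Dx_\perp\le2d\varepsilon^2$. Thus $\alpha$ and $c=\alpha-x^*\Delta x$ both equal $d(1+O(\varepsilon))$. For small $\varepsilon$ they lie in $[d/2,2d]$.

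Because $|w|\le1$, we find $|1-w|^2\le2\,\mathrm{Re}(1-w)\le4s^2$. Hence $|\psi|\le3s$ for a suitable $n$. Finally,

$$|\lambda|\le|z|+2b\le k\big(x^*\Delta x+c|1-w|\big)+2b\le\kappa(4s+3s^2)\le5\kappa s .$$

*Condition (B).* On $\mathcal Z_n$ we have $|z/k|\le6ds$ and $|1-w|\le3s$. Write $M=\Delta+E$ with $E=(z/k)I+(1-w)A$. For $x,y\perp\mathbf 1$, Eq. (16) and the bound $|y^*Ax|^2\le(x^*Dx)(y^*Dy)$ give

$$|y^*Ex|\le12\varepsilon\sqrt{(x^*\Delta x)(y^*\Delta y)} .$$

By a Neumann series, $M_\perp$ is invertible and $2h=(H-1)(1+O(\varepsilon))$. The lemma now applies with $\eta=O(\varepsilon)$. ∎

### Proof of Theorem 2

At $\delta=0$ the Laplacian diagonalizes $M$, and both networks are stable exactly for $\tau<\tau_0$. We thus assume $\delta>0$. Constants in this proof may depend on $b$, $l$ and the two networks, but not on $k$, $\tau$ or $\delta$.

For small $\psi$, the matrix $e^{-\psi}A-D$ has a single eigenvalue $\Psi(\psi)$ near zero, and this eigenvalue is analytic in $\psi$. Equation (13) with $z/k=\Psi$ gives

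$$\Psi(\psi)=-d\psi+\tfrac12dH\psi^2+O(\psi^3).\tag{19}$$

Interpolate between the two networks by $\Psi^{(t)}=(1-t)\Psi_1+t\Psi_2$ for $0\le t\le1$. By Eq. (19), there is $\psi_0>0$ such that

$$\mathrm{Re}\,\Psi^{(t)}\le-\tfrac14d|\psi|^2\qquad\text{for }\mathrm{Re}\,\psi\ge0,\ |\psi|\le\psi_0.\tag{20}$$

For each $n$, these conditions on $\psi$ define a compact half-disc $\mathcal U_n$ in the $\lambda$-plane. On it we consider

$$f_t(\lambda)=z(\lambda)-k\Psi^{(t)}(\psi).$$

Any zero of $f_t$ in $\mathcal U_n$ has $|\psi|\le2s$ by Eq. (20), and so avoids the circular edge for large $k$. By condition (A), the roots of the two networks in the closed right half-plane are exactly the zeros of $f_0$ and $f_1$, respectively, in their admissible half-discs. Every $n$ admissible for the second network is also admissible for the first.

Suppose that the first network is stable and the second is not. Theorem 1 with $n=0$ shows that $\rho=\tau/(\kappa T)$ is bounded by a constant. For some $n$, there is a smallest $t>0$ at which $f_t$ has a zero in $\mathcal U_n$. Interior zeros persist under small changes of $t$, so this zero lies on the imaginary axis. There $\psi$ is imaginary. It is also nonzero, since otherwise the same point would be a zero of $f_0$.

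At this zero,

$$\frac{f_t'}{\kappa T}=1+O(s)+\rho\,\big(-be^{-\lambda\tau}\big).$$

The last bracket has modulus $b$. It equals $\lambda+l-k\Psi^{(t)}$, and thus has nonnegative real part by Eq. (20). Hence $f_t'\neq0$, and $|\arg f_t'|$ is smaller than $\pi/2$ by a fixed amount. The zero moves according to

$$\frac{d\lambda}{dt}=\frac{k(\Psi_2-\Psi_1)}{f_t'}=-\frac{\kappa\,(H_2-H_1)\,|\psi|^2\,(1+O(s))}{2f_t'},$$

which has negative real part for large $k$. At slightly smaller $t$, the zero was therefore inside $\mathcal U_n$. This contradicts the choice of $t$ and proves the inclusion.

The inclusion is proper because, by the corollary, the two channels around $\tau=2T$ have different widths. ∎

### Proof of Theorem 3

An isolated node is unstable for $\tau\in J$. If $Np\le\frac23\log N$, such a node exists with high probability. Otherwise the network consists, with high probability, of a giant component and possibly some isolated nodes [11]. It remains to treat connected networks with $Np\ge\frac23\log N$.

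We use Theorem 1.1 of Hoffman, Kahle and Paquette [13]. For $Np\ge(\frac12+c)\log N$ with fixed $c>0$, it shows that the giant component has $\sigma=O((Np)^{-1/2})$ with high probability.

In addition, $d/(Np)\to1$ in probability. By Chernoff's bound, for each fixed $c\in(0,1)$ the expected fraction of nodes with degree below $(1-c)Np$ is $o(1/(Np))$. Each such node contributes at most one to $\sum_i1/d_i$. Markov's inequality and Eq. (10) then give $\chi\to0$ in probability on the event of connectedness.

We may therefore assume that $\sigma$, $\chi$ and $1/d$ tend to zero. The rest of the proof is deterministic. We write $\hat A=qq^T+S$, where $q=D^{1/2}\mathbf 1/\sqrt{Nd}$ and $\|S\|=\sigma$.

*Part (ii).* The infimum $c_1$ of $|1+z/(kj)|$ over $\mathrm{Re}\,\lambda\ge0$, integers $j\ge m$, and $\tau\in J$ is positive. Indeed, the expression is at least $1/2$ for large $j$ or large $|\lambda|$. On the remaining compact set it has no zero, because $\tau<\tau_j$.

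Use the norms $\|x\|_D=\|D^{1/2}x\|$ and $\|y\|_*=\|D^{-1/2}y\|$. For $x\perp\mathbf 1$,

$$M_\perp x=(z/k+D)x-wAx-(1-w)\frac{v^Tx}{N}\,\mathbf 1 .$$

We have $|\mathbf 1^TDx|=|v^Tx|\le\chi\sqrt{Nd}\,\|x\|_D$. In the norm $\|\cdot\|_*$, the second and third terms are therefore at most $(\sigma+\chi)\|x\|_D$ and $2\chi\sqrt{1+\chi^2}\,\|x\|_D$. The first term is at least $c_1\|x\|_D$.

For large $N$, the matrix $M_\perp$ is thus invertible throughout the closed right half-plane, and $|h|\le2\chi^2/c_1\to0$. This is condition (B) with $H=1$.

At a root in this half-plane, the real part of Eq. (13) gives

$$\kappa|1-w|^2\big(\tfrac12-|h|\big)\le b .$$

Hence $|1-w|\le2s$, and Eq. (13) then yields $|z|\le3\kappa s$. This is condition (A). Since $s\to0$, the lemma proves (ii).

*Part (i).* Let $1\le d_{\min}<m$. Then $z+kd_{\min}$ has a zero with positive real part. Surround it by a small circle in the open right half-plane on which no function $z+kj$, $j=1,2,\dots$, vanishes. On this circle, $|1+z/(kd_i)|$ is bounded below. Since $\delta\ge\delta_0$, so is $1-|w|$. The matrix

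$$M_0=\Big(I+\frac zkD^{-1}\Big)\big(I-wqq^T\big)$$

therefore has a uniformly bounded inverse on the circle. Moreover,

$$\big\|D^{-1/2}MD^{-1/2}-M_0\big\|\le\sigma+\frac{|z|}{\kappa}\sqrt{1+\chi^2}\to0 .$$

The straight line between these two matrices consequently remains invertible on the circle. By the argument principle, $\det M$ has as many zeros inside as

$$\det M_0=(1-w)\prod_i\Big(1+\frac{z}{kd_i}\Big),$$

which has at least one. Each circle also serves for nearby values of $\tau$, so compactness makes the conclusion uniform on $J$. ∎

## Discussion

We have extended the analytical description of the tongues from degree-homogeneous networks to all connected networks with small $\varepsilon$. The mean degree determines the resonances and the onset of amplitude death, while $H$ sets the width of the stable channels. Large Erdős–Rényi networks follow the homogeneous theory because their index approaches one, provided that no node has degree below $m$.

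The index has a simple interpretation. Consider a random walker that crosses each incident link at unit rate. The eigenvalue $\Psi$ in Eq. (19) generates the long-time cumulants of its number of jumps, so $H$ is the variance-to-mean ratio of this number. Related ratios for single links were studied in Ref. [14]. Since each jump in Eq. (1) takes a time $\delta$, heterogeneity broadens the distribution of accumulated travel times. Its effect thus resembles the stabilization by distributed delays found by Atay [15].

Our results concern the linear stability of homogeneous steady states in undirected networks, and we have not evaluated the constants in Theorem 1. The required coupling in Theorem 2 depends on the networks being compared. We have proved the ordering of chain and star at strong coupling and shown that it fails at weak coupling. Whether it holds at the intermediate value $k=b=1$, $l=0$ used in Ref. [2] remains open.

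## References

1. D. V. Ramana Reddy, A. Sen, and G. L. Johnston, Phys. Rev. Lett. **80**, 5109 (1998).
2. J. M. Höfener, G. C. Sethia, and T. Gross, EPL **95**, 40002 (2011); arXiv:1010.3557.
3. A.-L. Do, J. Höfener, and T. Gross, arXiv:1207.1319 (2012).
4. J. M. Höfener, G. C. Sethia, and T. Gross, *Amplitude death in networks of delay-coupled delay oscillators*, arXiv:1210.2002 (2012).
5. D. Maia, J. Kurths, and S. Yanchuk, Nonlinear Dyn. **111**, 7377 (2023).
6. A. E. D. Barioni, A. N. Montanari, and A. E. Motter, arXiv:2608.10076 (2026).
7. J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).
8. N. D. Hayes, J. London Math. Soc. **25**, 226 (1950).
9. N. C. Wormald, *Models of random regular graphs*, in *Surveys in Combinatorics, 1999* (Cambridge University Press, 1999).
10. R. C. Entringer, D. E. Jackson, and D. A. Snyder, Czechoslovak Math. J. **26**, 283 (1976).
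11. B. Bollobás, *Random Graphs*, 2nd ed. (Cambridge University Press, 2001), Chaps. 3 and 7.
12. J. Nishiguchi, arXiv:2109.10426 (2021); R. Kapica and R. Zawiski, arXiv:2204.08729 (2022).
13. C. Hoffman, M. Kahle, and E. Paquette, *Spectral gaps of random graphs and applications*, arXiv:1201.0425.
14. M. Bruderer, arXiv:2204.06087 (2022).
15. F. M. Atay, Phys. Rev. Lett. **91**, 094101 (2003).
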